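# Definable well-orders of $\mathcal P(\omega_1)$ from one stationary splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs proved that the boldface maximality principle for subcomplete forcing gives a parameter-free definable well-order of $\mathcal P(\omega_1)$ of type $\omega_2$, provided the universe has only set-many grounds. We show that it suffices for one set in the mantle to split the ordinals of countable cofinality below one regular cardinal $\kappa\ge\omega_2$. More generally, we give a necessary and sufficient condition for the existence of a well-order whose definition survives subcomplete forcing. We also show that if there is no inner model with a Woodin cardinal, then the bounded subcomplete forcing axiom already gives a well-order of $\mathcal P(\omega_1)$ definable over $H_{\omega_2}$ without parameters.

## 1. Introduction

Write $\mathsf{MP}$ for the boldface subcomplete maximality principle $\mathsf{MP}_{\mathsf{SC}}(H_{\omega_2})$. It says that a statement with parameters in $H_{\omega_2}$ is true whenever some subcomplete poset forces that it holds in all further subcomplete extensions. The bounded subcomplete forcing axiom $\mathsf{BSCFA}$ is the weaker assertion that $H_{\omega_2}\prec_{\Sigma_1}H_{\omega_2}^{V[G]}$ for every subcomplete extension $V[G]$.

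The mantle $\mathbb M$ is the intersection of all grounds of $V$. It is a definable inner model of ZFC and is invariant under set forcing [FHR, U1].

### Previous results

Fuchs [F1, Theorem 2.7, Corollary 2.16, Lemma 3.5] proved that $\mathcal P(\omega_1)$ has a well-order of type $\omega_2$ in each of the following cases.

1. $\mathsf{MP}$ holds and there are only set-many grounds; equivalently, $V$ is set-generic over $\mathbb M$. The well-order is definable without parameters. This is his main theorem.
2. $\mathsf{MP}$ holds and there is no inner model with an inaccessible limit of measurable cardinals. The well-order is definable from a subset of $\omega_1$.
3. $\mathsf{BSCFA}$ holds and some real has no sharp. The well-order is $\Delta_1$ over $H_{\omega_2}$ in a subset of $\omega_1$. If $0^\#$ does not exist, it is definable in $V$ without parameters.

Usuba [U2] later showed that an extendible cardinal implies that there are only set-many grounds. I know of no subsequent weakening of the hypotheses in these three results.

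### New results

For regular $\kappa\geq\omega_2$, let $E_\kappa=\{\tau<\kappa:\operatorname{cf}\tau=\omega\}$. A set $S\subseteq\kappa$ *splits* $Z\subseteq\kappa$ if both $Z\cap S$ and $Z\setminus S$ are stationary.

Call a set $X$ *stably OD* if, for some formula $\varphi$ and ordinal $\alpha$, the equation $X=\{x:\varphi(x,\alpha)\}$ holds in $V$ and in every subcomplete extension of $V$. For example, $\mathcal P(\kappa)\cap\mathbb M$ is stably OD. So is the well-order constructed in Fuchs's main theorem.

**Theorem A.** *Assume $\mathsf{MP}$. The following are equivalent.*

1. *For some regular $\kappa\ge\omega_2$, some member of a stably OD set splits $E_\kappa$.*
2. *$\mathcal P(\omega_1)$ has a stably OD well-order.*
3. *$\mathcal P(\omega_1)$ has a stably OD well-order which has type $\omega_2$ and is definable without parameters.*

Like $\mathsf{MP}$, this is a scheme: the proof transforms a formula witnessing one clause into a formula witnessing another.

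**Corollary B.** *Assume $\mathsf{MP}$. Either $\mathcal P(\omega_1)$ has a well-order of type $\omega_2$ definable without parameters, or for every regular $\kappa\ge\omega_2$ the $\omega$-club filter on $\kappa$ measures every subset of $\kappa$ in $\mathbb M$. Such a well-order exists, and hence $2^{\omega_1}=\omega_2$, under either of the following assumptions:*

*(a) at least one regular cardinal $\kappa\ge\omega_2$ is not inaccessible in $\mathbb M$;*

*(b) there is no inner model with a Woodin cardinal.*

If there are only set-many grounds, then every sufficiently large successor cardinal witnesses (a). So (a) contains Fuchs's main theorem, and Section 4 shows that its hypothesis is strictly weaker. Part (b) raises the bound in his second result to a Woodin cardinal and removes the parameter.

**Theorem C.** *Assume $\mathsf{BSCFA}$ and that there is no inner model with a Woodin cardinal. Then $\mathcal P(\omega_1)$ has a well-order definable over $(H_{\omega_2},\in)$ without parameters.*

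Theorem C passes the sharp barrier in Fuchs's third result and removes the parameter from the definition over $H_{\omega_2}$. It does not assert that the order is $\Delta_1$ or has type $\omega_2$.

Fuchs codes a set into the cofinalities of $\omega_1$ many invariantly definable regular cardinals. We instead use the stationary coding of Foreman, Magidor and Shelah [FMS], which needs only one cardinal. That coding uses the splitting set as a parameter, and this set need not be ordinal definable. For Theorem A we eliminate it by coding the same object twice, independently. For Theorem C we compare the mice containing different splitting sets.

## 2. Preliminaries

### Subcomplete forcing

A transitive model $\bar N$ is *full* if, for some $\gamma>0$, $L_\gamma(\bar N)\models\mathrm{ZFC}^-$ and every function in $L_\gamma(\bar N)$ from an element of $\bar N$ into $\bar N$ has its range in $\bar N$. Let $d(\mathbb P)$ be the least size of a dense subset of $\mathbb P$.

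A poset $\mathbb P$ is *subcomplete* if the following holds for all sufficiently large $\theta$. Let $N=L_\tau[A]\supseteq H_\theta$ be a $\mathrm{ZFC}^-$ model, with predicate $A$ and $\tau>\theta$. Let $\sigma:\bar N\prec N$, where $\bar N$ is countable, transitive and full, and $\sigma(\bar s,\bar\theta,\bar{\mathbb P})=(s,\theta,\mathbb P)$. Let $\bar G$ be $\bar{\mathbb P}$-generic over $\bar N$. Then some condition forces that there is $\sigma':\bar N\prec N$ such that

- $\sigma'(\bar s,\bar\theta,\bar{\mathbb P})=(s,\theta,\mathbb P)$;
- $\sigma'[\bar G]\subseteq\dot G$;
- $\operatorname{Hull}^N(d(\mathbb P)\cup\operatorname{ran}\sigma')=\operatorname{Hull}^N(d(\mathbb P)\cup\operatorname{ran}\sigma)$.

We use the following standard facts [J, F1]. Countably closed posets are subcomplete. Subcomplete posets add no reals and preserve stationary subsets of $\omega_1$. Up to forcing equivalence, they are closed under two-step iteration and under restriction below a condition.

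Thus $\mathsf{MP}$ applies to any statement, with parameters in $H_{\omega_2}^V$, that holds in some subcomplete extension and in all further ones. In particular, $\mathsf{MP}$ implies CH.

A *normal* function is one that is strictly increasing and continuous.

**Jensen's Lemma** [J, Lemma 6.3]. *Let $\kappa>2^\omega$ be regular and let $Z\subseteq E_\kappa$ be stationary. The poset $\mathbb P_Z$ of normal functions from countable successor ordinals into $Z$, ordered by end-extension, is subcomplete.*

The hypothesis $\kappa>2^\omega$ is a later correction; see [F2, SS]. We also use the classical fact that $\mathbb P_Z$ adds no countable sequences of ground-model sets.

### Traces

Let $\mathbb B=\mathcal P(\omega_1)/\mathrm{NS}$. This is an atomless Boolean algebra, in which countable joins are given by unions of representatives. If $V'$ is a subcomplete extension, then $[T]^V\mapsto[T]^{V'}$ is an embedding $e:\mathbb B^V\to\mathbb B^{V'}$.

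If $\operatorname{cf}\delta=\omega_1$ and $S\subseteq\delta$, define
$$\operatorname{tr}_\delta(S)=[c^{-1}(S)]\in\mathbb B,$$
where $c:\omega_1\to\delta$ is normal and cofinal. Any two such maps agree on a club, so the choice of $c$ is irrelevant.

The next two lemmas are variants of Ulam's classical arguments.

**Lemma 1.** *Let $\kappa$ be regular and uncountable, let $\lambda<\kappa$, and let $\langle x_\tau:\tau<\kappa\rangle$ be distinct subsets of $\lambda$. Every stationary $Z\subseteq\kappa$ is split by one of the sets $S^\eta=\{\tau:\eta\in x_\tau\}$, $\eta<\lambda$.*

*Proof.* Otherwise, for each $\eta$ there is a club $C_\eta$ such that membership in $S^\eta$ is constant on $Z\cap C_\eta$. Then $x_\tau$ is constant on the stationary set $Z\cap\bigcap_{\eta<\lambda}C_\eta$, a contradiction. ∎

**Lemma 2.** *Let $\lhd$ be a well-order of $\mathbb B$, regarded as a relation on representatives. There is a sequence $\langle Y_i:i<\omega_1\rangle$ of disjoint stationary subsets of $\omega_1$ definable without parameters over $(H_{\omega_2},\in,\lhd)$. Hence*
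$$F(A)=\Big[\bigcup_{i\in A}Y_i\Big]$$
*is an injection $\mathcal P(\omega_1)\to\mathbb B$ definable in the same way.*

*Proof.* Let $t_0=1$, and let $t_{n+1}$ be the $\lhd$-least element with $0<t_{n+1}<t_n$. The map
$$x\mapsto\bigvee_{n\in x}(t_n\wedge\neg t_{n+1})$$
injects $\mathcal P(\omega)$ into $\mathbb B$, and so well-orders the reals.

For each infinite $\alpha<\omega_1$, the least real coding a well-order of $\omega$ of type $\alpha$ gives a bijection $g_\alpha:\omega\to\alpha$. Put $U_{n,\beta}=\{\alpha:g_\alpha(n)=\beta\}$. For each $\beta$, the union $\bigcup_nU_{n,\beta}$ contains a tail of $\omega_1$, so some $U_{n,\beta}$ is stationary.

Take the least $n$ for which uncountably many $U_{n,\beta}$ are stationary, and enumerate these sets in order of $\beta$. They are pairwise disjoint. ∎

## 3. The coding forcing

Fix a regular $\kappa>2^\omega$, disjoint stationary sets $S_0,S_1\subseteq E_\kappa$, and $T\subseteq\omega_1$. Write $T_1=T$ and $T_0=\omega_1\setminus T$.

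The poset $\mathbb P=\mathbb P(S_0,S_1,T)$ consists of the empty condition and all pairs $(p,q)$ of functions $\alpha+1\to\kappa$, for $\alpha<\omega_1$, such that $p$ is normal and
$$\xi\in T_i\ \Longrightarrow\ p(\xi)\in S_i\qquad(\xi\le\alpha,\ i<2).\tag{1}$$
It is ordered by end-extension.

This is essentially the poset used in [FMS]. The unconstrained coordinate $q$ ensures that $d(\mathbb P)=\kappa^\omega$: fixing $p$ of length $\omega+1$ and varying $q$ gives an antichain of that size. The subcompleteness of such posets is essentially due to Jensen. We derive it from his lemma.

**Lemma 3.** *$\mathbb P$ is subcomplete. If $G$ is $\mathbb P$-generic, the first coordinates of $G$ form a normal cofinal map $c:\omega_1\to\kappa$ with $c^{-1}(S_i)=T_i$. Moreover:*

*(a) If $U\subseteq T_i$ and $R\subseteq S_i$ are stationary sets of $V$, then $U\cap c^{-1}(R)$ is stationary in $V[G]$.*

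*(b) If $R\subseteq\kappa$ and $U\subseteq\omega_1$ belong to $V$, and $\operatorname{tr}_\kappa(R)=[U]$ in $V[G]$, then $[U]\in\{0,[T],\neg[T],1\}$.*

*Proof.* **Extending conditions.** We show by induction on $\alpha<\omega_1$ that, for all $\eta<\alpha$ and $\beta<\kappa$, there is a normal map on $(\eta,\alpha]$ with values above $\beta$ that obeys (1). The successor step is immediate.

Let $\alpha\in T_i$ be a limit. For club many $\gamma<\kappa$, all instances with $\alpha'<\alpha$ and $\beta'<\gamma$ have witnesses with values below $\gamma$. Choose such a $\gamma\in S_i$ above $\beta$. Choose increasing sequences $\alpha_n\to\alpha$ and $\gamma_n\to\gamma$, with $\alpha_0=\eta$ and $\gamma_0=\beta$. Concatenate witnesses on the intervals $(\alpha_n,\alpha_{n+1}]$, each lying below $\gamma$, above $\gamma_n$, and above the preceding witnesses. Assign the value $\gamma$ to $\alpha$.

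So conditions can be extended to any countable length and above any $\beta<\kappa$. This gives the stated properties of $c$.

**Subcompleteness.** Take $\theta$ large enough for all the posets $\mathbb P_Z$ with $Z\subseteq E_\kappa$ stationary. Let $N,\sigma,s,\bar G$ be as in the definition of subcompleteness for $\mathbb P$. By elementarity, some parameters defining $\mathbb P$ lie in $\operatorname{ran}\sigma$, so we may assume that $\kappa,S_0,S_1,T$ do. Bars denote preimages under $\sigma$.

Let $\xi=\omega_1^{\bar N}$, let $i$ be such that $\xi\in T_i$, and put $Z=S_i$. Choose $\bar H$ generic for $\bar{\mathbb P}_Z$ over $\bar N$. By Jensen's Lemma, in some $\mathbb P_Z$-generic extension $V[H]$ there is $\sigma':\bar N\prec N$ such that

- $\sigma'$ agrees with $\sigma$ on $\bar s,\bar\theta,\bar{\mathbb P},\bar\kappa$;
- $\sigma'[\bar H]\subseteq H$;
- the hull condition holds with $d(\mathbb P_Z)$.

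Since $\mathbb P_Z$ adds no countable sequences, $\sigma'\in V$. The map $\bigcup\bar H:\xi\to\bar\kappa$ is cofinal, and $(\bigcup H)\restriction\xi=\sigma'\circ\bigcup\bar H$. By continuity,
$$\gamma:=\sup\sigma'[\bar\kappa]=\Big(\bigcup H\Big)(\xi)\in S_i.$$

Let $\bar p,\bar q:\xi\to\bar\kappa$ be the functions given by $\bar G$. Then $\bar p$ is cofinal, so
$$\big((\sigma'\circ\bar p)^\frown\langle\gamma\rangle,\ (\sigma'\circ\bar q)^\frown\langle0\rangle\big)$$
is a condition of $\mathbb P$. It extends every member of $\sigma'[\bar G]$. Finally, $d(\mathbb P_Z)\le\kappa^\omega=d(\mathbb P)$, so the hull condition also holds with $d(\mathbb P)$.

**(a)** Fix a condition $r$ and a name $\dot C$ for a club. For large $\theta$, choose $Y\prec H_\theta$ containing $r,\dot C$ and the parameters of $\mathbb P$, with $\omega_1\subseteq Y$ and $Y\cap\kappa=\gamma\in R$.

Since $\operatorname{cf}\gamma=\omega$ and $U$ is stationary, there is a countable $X\prec Y$ containing the same parameters, with $\sup(X\cap\kappa)=\gamma$ and $\xi=X\cap\omega_1\in U$. Take an $X$-generic descending sequence of conditions below $r$. Its union has length $\xi$, and its first coordinate is cofinal in $\gamma$. Appending the values $(\gamma,0)$ gives a condition forcing $\xi\in\dot C\cap U$ and $c(\xi)\in R$.

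**(b)** Fix $i<2$. If $R\cap S_i$ is stationary in $V$, then (a) shows that $T_i\setminus U$ is nonstationary. Otherwise $S_i\setminus R$ is stationary, and (a) shows that $T_i\cap U$ is nonstationary. So, modulo NS, $U$ either contains or misses each of $T_0$ and $T_1$. ∎

## 4. The maximality principle

### Proof of Theorem A

The implication (3)⇒(2) is trivial.

For (2)⇒(1), apply Lemma 1 to the first $\omega_2$ elements of the well-order. The family $\{S^\eta:\eta<\omega_1\}$ is defined absolutely from the well-order and the ordinal $\omega_2^V$, so it is stably OD. One of its members splits $E_{\omega_2}$.

Now assume (1), witnessed by a formula $\varphi$, an ordinal $\alpha^*$, a regular $\kappa\geq\omega_2$, and a set $S$ splitting $E_\kappa$. By CH, $\kappa>2^\omega$. Put $S_1=E_\kappa\cap S$ and $S_0=E_\kappa\setminus S$.

**Labels.** The following definitions use only $\varphi$, and make sense in any subcomplete extension. Write $X_\alpha=\{x:\varphi(x,\alpha)\}$. Call $\alpha$ *stable* if $X_\alpha$ is a set and every subcomplete poset forces that it is unchanged. This is a first-order property of $\alpha$. By assumption, $\alpha^*$ is stable and $S\in X_{\alpha^*}$.

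A *label* is a pair $\ell=(\alpha,\delta)$ of ordinals below $\omega_2$ such that $\alpha$ is stable and $\operatorname{cf}\delta=\omega_1$. We identify labels with ordinals below $\omega_2$ by Gödel pairing. Define
$$B_\ell=\{\operatorname{tr}_\delta(R),\ \neg\operatorname{tr}_\delta(R):R\in X_\alpha,\ R\subseteq\delta\}\setminus\{0,1\}.$$

Stability persists to subcomplete extensions, by closure under two-step iteration. So do stationarity of subsets of $\omega_1$ and the property of having cofinality $\omega_1$. Therefore the following holds over $V$ and over every subcomplete extension of $V$.

> $(*)$ On passing to a subcomplete extension, each label $\ell$ remains a label, and $B_\ell$ is replaced by its image $e[B_\ell]$.

**Claim.** *For every $t\in\mathbb B\setminus\{0,1\}$ there are labels $\ell,\ell'$ with $B_\ell\cap B_{\ell'}=\{t,\neg t\}$.*

Write $t=[T]$. Let $V'$ be an extension by $\mathbb P(S_0,S_1,T)$ followed by $\operatorname{Col}(\omega_1,\max(\alpha^*,\kappa))$. In $V'$, the pair $\ell^*=(\alpha^*,\kappa)$ is a label and
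$$[T]=\operatorname{tr}_\kappa(S)\in B_{\ell^*}.$$
By $(*)$, the statement "$[T]\in B_\ell$ for some label $\ell$" holds in all further subcomplete extensions. By $\mathsf{MP}$ it holds in $V$. Fix such a label $\ell$ of $V$.

Now consider $V'$ again. By $(*)$, every member of $B_\ell^{V'}$ has a representative in $V$. Every member of $B_{\ell^*}^{V'}$ is the trace of a subset of $\kappa$ lying in $V$, because $\alpha^*$ is stable. Lemma 3(b), whose conclusion is preserved by the collapse, therefore gives
$$V'\models B_\ell\cap B_{\ell^*}=\{[T],\neg[T]\}.$$
By $(*)$, the statement "there is a label $\ell'$ with $B_\ell\cap B_{\ell'}=\{[T],\neg[T]\}$" holds in all further subcomplete extensions. Its parameters $T$ and $\ell$ lie in $H_{\omega_2}^V$. A second application of $\mathsf{MP}$ proves the Claim.

**The well-order.** For $t\ne0,1$, let $f(t)<\omega_2$ be the least Gödel code of a pair $(\ell,\ell')$ as in the Claim. Then $f(t)=f(u)$ exactly when $u\in\{t,\neg t\}$. To distinguish $t$ from $\neg t$, put
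$$g(t)=\min\{f(u):0<u<t\}.$$
This is defined because $\mathbb B$ is atomless.

If $g(t)=g(\neg t)$, there are $0<u<t$ and $0<v<\neg t$ with $v\in\{u,\neg u\}$. But $u\wedge v=0$ and $u\vee v<1$, so this is impossible. Hence $t\mapsto(f(t),g(t))$ is injective.

Order $\mathbb B$ by the Gödel codes of these pairs, putting $0$ and $1$ first. This is a well-order $\lhd$ of type at most $\omega_2$, defined without parameters. Pull it back along the injection $F$ of Lemma 2. The result is a parameter-free well-order $<^*$ of $\mathcal P(\omega_1)$ of type at most $\omega_2$, and therefore exactly $\omega_2$.

**Stability of the well-order.** Let $\gamma=\omega_2^V$, and let $V'$ be any subcomplete extension. If $\alpha<\gamma$ is stable in $V'$, then it is stable in all further subcomplete extensions, and hence in $V$ by $\mathsf{MP}$. Ordinals below $\gamma$ have the same cofinalities in $V$ and $V'$. So the labels of $V'$ below $\gamma$ are exactly the labels of $V$.

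By $(*)$ and the Claim, $V'$ can define $e[\mathbb B^V]$ from $\gamma$, as $\{0,1\}\cup\bigcup_{\ell<\gamma}B_\ell$. Repeating the definitions of $f$ and $g$ inside this algebra, using only labels below $\gamma$, defines the image of $\lhd$ under $e$.

Since $V'$ has no new reals, the construction in Lemma 2, applied to this well-ordered subalgebra, produces the same sequence $\langle Y_i:i<\omega_1\rangle$. For $A\subseteq\omega_1$ in $V'$,
$$A\in V\iff\Big[\bigcup_{i\in A}Y_i\Big]\in e[\mathbb B^V].$$
Indeed, if $U\in V$ represents this class, then $A=\{i:U\cap Y_i\text{ is stationary}\}$, which is computed correctly in $V$. So one formula with the parameter $\gamma$ defines $<^*$ in every $V'$. This proves (3). ∎

### Proof of Corollary B

The set $\mathcal P(\kappa)\cap\mathbb M$ is stably OD. A subset of $\kappa$ is unmeasured by the $\omega$-club filter exactly when it splits $E_\kappa$. So the dichotomy follows from Theorem A.

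In case (a), $\kappa$ is regular but not a strong limit in $\mathbb M$. Thus $\mathbb M$ contains an injection $\kappa\to\mathcal P(\lambda)$ for some $\lambda<\kappa$. By Lemma 1, it contains a set splitting $E_\kappa$.

For case (b) we use the following theorem.

**Jensen–Steel Theorem** [JS, Theorem 1.1]. *If there is no inner model with a Woodin cardinal, then there is a fully iterable proper class premouse $K\models\mathrm{ZFC}$. It is defined by the same parameter-free formula in $V$ and in all set-generic extensions, and $(\lambda^+)^K=\lambda^+$ for every singular cardinal $\lambda$.*

Take $\kappa=\aleph_{\omega+1}$. Then $\mathcal P(\kappa)\cap K$ is stably OD, and $\kappa$ is a successor cardinal in $K$. Lemma 1 and Theorem A apply again. ∎

### The hypothesis is strictly weaker

Suppose $\mu$ is Mahlo in $L$. Force over $L$ with the Easton product of $\operatorname{Add}(\lambda,1)$ for regular $\lambda<\mu$, as in Reitz's construction of a model with no minimal ground [R]. Let $N=V_\mu^{L[G]}$. Cardinals are preserved, $\mu$ remains Mahlo, and the tails of the product give $N$ a proper class of grounds.

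There is an inaccessible $\delta<\mu$ with $V_\delta^N\prec N$. From such a cardinal one can force $\mathsf{MP}$ by set forcing [M]. The resulting extension of $N$ still has a proper class of grounds. Its sufficiently large successor cardinals are successor cardinals in $L$, and hence in its mantle. So it satisfies the hypothesis of Corollary B(a), but not that of Fuchs's main theorem.

## 5. The bounded forcing axiom

Throughout this section, assume that there is no inner model with a Woodin cardinal.

The axiom $\mathsf{BSCFA}$ reflects only $\Sigma_1$ statements, and we do not assume that being a level of $K$ is $\Sigma_1$. We therefore allow codes in arbitrary mice, and order the codes by comparison.

### Facts about mice

We use Mitchell–Steel premice and normal, $0$-maximal iteration trees, as in [St]. All models of an iteration tree are well-founded. A *mouse* is a premouse iterable for normal trees of all set lengths.

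Call a premouse $M$ *plain* if it is passive, satisfies $\mathrm{ZFC}^-$, has no Woodin cardinal, and has a largest cardinal $\delta^M$ which is a successor cardinal of $M$. Such an $M$ is sound and has no definable Woodin cardinal. Iteration maps from $M$ along non-dropping branches are fully elementary.

We use three known facts.

**(I1) Certifying iterability.** A plain premouse $M$ is a mouse if and only if there is a transitive model $N\supseteq\omega_1\cup\{M\}$ of $\mathrm{ZFC}^-$ + "there is no inner model with a Woodin cardinal" + "$M$ is a mouse". This follows from [CS, Lemma 2.1]; see also its use in [LSS, §5]. For the forward direction, take $N=H_\chi$ with $\chi$ large and regular. We call such an $N$ a *certificate* for $M$. The existence of a certificate is $\Sigma_1$ in $M$ and $\omega_1$.

**(I2) Branches and stacks.** A plain mouse is $1$-small and has no definable Woodin cardinal. Hence each normal tree of limit length on it has exactly one cofinal well-founded branch [St, §6].

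Its unique normal strategy extends to a strategy for stacks of normal trees. This is the main theorem of [Sch], whose condensation hypothesis holds for unique strategies. One may pass to a proper initial segment between the trees of a stack, and this counts as a drop. An $\omega$-stack following the strategy has only finitely many drops along its main branch and has a well-founded direct limit.

**(I3) Comparison** [St, Theorem 3.11]. For plain mice $M,N\in H_{\omega_2}$ there are normal trees $\mathcal T,\mathcal U\in H_{\omega_2}$ on them, with last models $M',N'$, such that, after possibly interchanging the two sides, the main branch of $\mathcal T$ does not drop and $M'\trianglelefteq N'$. If $M'=N'$, then neither main branch drops, since the last model of a dropping branch is unsound.

Say that $\rho$ is *$M$-measurable* if it is the critical point of an $M$-total extender on the sequence of $M$. If an extender is applied to a model $M_\beta$ along a non-dropping branch of a normal tree on a plain mouse, then its critical point is $M_\beta$-measurable. Indeed, by the initial segment condition, the associated normal measure lies on the sequence from which the extender was taken. By the agreement between models of the tree, it also lies on the sequence of $M_\beta$.

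### Codes

A *code* is a pair $a=(M,S)\in H_{\omega_2}$ satisfying the following conditions.

- $M$ is a plain mouse, $S\in M$, and $S\subseteq\delta^M$.
- There are an infinite $\rho<\delta^M$ which is not $M$-measurable, and a normal cofinal $c:\omega_1\to\delta^M$, such that $\operatorname{cf}^M(c(\xi))=\rho$ for all $\xi<\omega_1$.

Its *value* is $v(a)=\operatorname{tr}_{\delta^M}(S)$. By (I1) and Lévy absoluteness, the codes and their values are definable over $H_{\omega_2}$ without parameters.

**Lemma 4.** *Under $\mathsf{BSCFA}$, every element of $\mathbb B$ is the value of a code.*

*Proof.* Let $\lambda=\beth_\omega$ and $\kappa=\lambda^+=(\lambda^+)^K$. Every $\tau\in E_\kappa$ has $K$-cofinality at most $\lambda$. So for some $\rho\le\lambda$ the set
$$Z=\{\tau\in E_\kappa:\operatorname{cf}^K(\tau)=\rho\}$$
is stationary.

We first arrange that $\rho$ is not measurable. If it is not $K$-measurable, put $W=K$. Otherwise let $j:K\to W$ be the ultrapower by the total extender of least index with critical point $\rho$. This extender is the order-zero measure on $\rho$, and $\rho$ is not $W$-measurable.

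In the second case, $W\subseteq K$ and $W$ is closed under $\rho$-sequences in $K$. So every member of $Z$ has $W$-cofinality $\rho$. Also $j[\lambda]\subseteq\lambda$: this is clear if $\rho=\lambda$, and otherwise holds because $\lambda$ is a strong limit. Thus every well-order $R\in K$ of $\lambda$ embeds into the well-order $j(R)\cap(\lambda\times\lambda)\in W$. Hence $(\lambda^+)^W=\kappa$.

In either case, $M=W|(\kappa^+)^W$ is plain and $\delta^M=\kappa$. It is an initial segment of $K|(\kappa^+)^K$ or of a one-step iterate of that plain mouse. So it is a mouse by (I2), and has a certificate. Lemma 1 gives a set $S\in M$ splitting $Z$.

Given $T\subseteq\omega_1$, force with $\mathbb P(Z\setminus S,Z\cap S,T)$. In the extension, the following $\Sigma_1$ statement about $T$ and $\omega_1$ holds.

> There are a plain premouse $M$ with a certificate, a set $S\in M$ with $S\subseteq\delta^M$, an infinite $\rho<\delta^M$ which is not $M$-measurable, and a normal cofinal $c:\omega_1\to\delta^M$, such that $c^{-1}(S)=T$ and $\operatorname{cf}^M(c(\xi))=\rho$ for all $\xi$.

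The witnesses are the generic map $c$ and the ground-model objects above, including the ground-model certificate. By Lévy absoluteness, the statement holds in the $H_{\omega_2}$ of the extension. By Lemma 3 and $\mathsf{BSCFA}$, it holds in $H_{\omega_2}^V$. By (I1), applied in $V$, its witnesses give a code with value $[T]$. ∎

**Lemma 5.** *Let $(M,S)$ be a code, and let $i:M\to M'$ be the embedding along a non-dropping branch of a normal tree. Then $\delta^{M'}$ has cofinality $\omega_1$ and*
$$\operatorname{tr}_{\delta^{M'}}(i(S))=\operatorname{tr}_{\delta^M}(S).$$

*Proof.* Let $\rho$ and $c$ witness that $(M,S)$ is a code. The ultrapower map of a $\mathrm{ZFC}^-$ model by a short extender is continuous at every limit ordinal whose cofinality in that model differs from the critical point.

Along the branch, the image of $\rho$ is never the critical point, because it is not measurable. The image of $\delta^M$ is never the critical point, because it is a successor cardinal. Continuity is preserved at direct limit stages. By induction, $i$ is continuous at $\delta^M$ and at every $c(\xi)$.

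Thus $i\circ c$ is normal and cofinal in $i(\delta^M)=\delta^{M'}$. By elementarity, $(i\circ c)^{-1}(i(S))=c^{-1}(S)$. ∎

### Ordering the codes

For codes, put $(M,S)\sqsubset(N,R)$ if there are normal trees $\mathcal T,\mathcal U\in H_{\omega_2}$ on $M,N$, with last models $M',N'$, such that the main branch of $\mathcal T$ does not drop and one of the following holds.

(i) $M'$ is a proper initial segment of $N'$.

(ii) $M'=N'$, the main branch of $\mathcal U$ does not drop, and $i^{\mathcal T}(S)$ precedes $i^{\mathcal U}(R)$ in the canonical well-order of $N'$.

This relation is definable over $H_{\omega_2}$ without parameters.

**Lemma 6.** *Codes with different values are $\sqsubset$-comparable, and $\sqsubset$ is well-founded.*

*Proof.* Compare two codes with different values, using (I3). If one last model is a proper initial segment of the other, then (i) applies. Otherwise the last models agree and neither side drops. By Lemma 5, the images of the two distinguished sets have different traces. So these images are distinct, and (ii) applies in one direction.

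Well-foundedness follows from the copying argument used for the Dodd–Jensen lemma [St, §4]. Suppose that
$$(M_{n+1},S_{n+1})\sqsubset(M_n,S_n)\qquad(n<\omega).$$
Let $\mathcal T_n$ on $M_{n+1}$ and $\mathcal U_n$ on $M_n$ be witnesses, with last models $Q_n\trianglelefteq N_n$, respectively.

In case (i), we may assume that $Q_n$ belongs to the domain of the usual copy map on $N_n$. The only exception arises when $N_n$ is of type III and $Q_n$ lies above its squash. In that case, extend $\mathcal U_n$ by one step using the top extender of $N_n$. By coherence, this leaves $Q_n$ as a proper initial segment and removes the exception.

Fix a stack strategy $\Sigma$ for $M_0$. We construct a stack following $\Sigma$, whose $n$-th round begins with a model $P_n$, together with elementary maps $\pi_n:M_n\to P_n$. Start with $P_0=M_0$ and $\pi_0=\mathrm{id}$.

In round $n$, copy $\mathcal U_n$ to $P_n$ using $\pi_n$. The copy follows $\Sigma$: at a limit stage, the branch chosen by $\Sigma$ pulls back to a well-founded branch, which by (I2) is the one used in $\mathcal U_n$. Let $\sigma_n:N_n\to P_n'$ be the final copy map. Put
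$$P_{n+1}=\begin{cases}\sigma_n(Q_n)&\text{in case (i)},\\ P_n'&\text{in case (ii)},\end{cases}
\qquad \pi_{n+1}=\sigma_n\circ i^{\mathcal T_n}.$$

Every occurrence of case (i) produces a drop in the stack. By (I2), case (ii) therefore holds for all large $n$. For these $n$, let $k_n:P_n\to P_{n+1}$ be the iteration map. Copying gives $k_n\circ\pi_n=\sigma_n\circ i^{\mathcal U_n}$. So, in the canonical well-order of $P_{n+1}$,
$$\pi_{n+1}(S_{n+1})=\sigma_n\big(i^{\mathcal T_n}(S_{n+1})\big)<\sigma_n\big(i^{\mathcal U_n}(S_n)\big)=k_n\big(\pi_n(S_n)\big).$$
The direct limit of the stack is therefore ill-founded, contradicting (I2). ∎

### Proof of Theorem C

For $t\in\mathbb B$, let $r(t)$ be the least $\sqsubset$-rank of a code with value $t$. This is defined by Lemmas 4 and 6. The map $r$ is injective, because codes with different values are comparable. We claim that
$$r(t)<r(u)\iff\exists a\,\big(v(a)=t\ \wedge\ \forall b\,(v(b)=u\rightarrow a\sqsubset b)\big),$$
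where $a$ and $b$ range over codes.

For the forward direction, take $a$ of value $t$ and rank $r(t)$. Every $b$ of value $u$ has larger rank and is comparable with $a$, so $a\sqsubset b$. For the converse, apply the right-hand side to a code $b$ of value $u$ and rank $r(u)$.

The right-hand side thus defines a well-order of $\mathbb B$ over $(H_{\omega_2},\in)$ without parameters. Lemma 2 converts it into a well-order of $\mathcal P(\omega_1)$ definable in the same way. ∎

## 6. Limits of the results

Some hypothesis beyond $\mathsf{BSCFA}$ is needed in Theorem C, assuming the consistency of a supercompact cardinal. The axiom $\mathsf{MM}^{++}$ implies both $\mathsf{BSCFA}$ and Woodin's axiom $(*)$ [AS]. Under that axiom, $L(\mathcal P(\omega_1))$ is a homogeneous forcing extension of the determinacy model $L(\mathbb R)$. Hence no well-order of the reals is definable over $H_{\omega_2}$ without parameters.

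Two questions are not settled here. The first is whether $\mathsf{MP}$ alone implies the equivalent conditions of Theorem A. In a counterexample, there would be an inner model with a Woodin cardinal, and every regular $\kappa\ge\omega_2$ would be inaccessible in the mantle. The second is whether the hypotheses of Theorem C imply $2^{\omega_1}=\omega_2$.
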